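# Quasi-isometry classes of Galton–Watson trees with unbounded offspring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify supercritical Galton–Watson trees up to quasi-isometry for all offspring laws with an exponential moment. This extends the classification of Athreya and Troscheit for finitely supported laws and answers their question on exponential tails. Two independent realisations of one such law are almost surely quasi-isometric, but the support no longer determines the class. For example, the Poisson laws and the geometric laws form two different classes.

We also classify the leafless laws with finite mean and no stretched exponential moment. Here two independent realisations of the same law can be almost surely *not* quasi-isometric, and this happens for all power-law tails. For tails of order $k^{-\alpha(\log\log k)^\gamma}$ the transition occurs at $\gamma=1$. The positive results all follow from one matching theorem, which also gives a short proof of the finitely supported case.

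# Part 1. Introduction and main results

## 1. Introduction

**Random metric spaces.** A basic question about a random metric space is whether two independent copies are quasi-isometric. For Poisson processes on the line it was studied by Peled [13] and answered positively by Basu–Sly [4]. For Bernoulli subsets of a product of two regular trees, Li–Yu–Zheng [9] showed that the answer is negative.

**Bounded offspring.** Trees of bounded degree in which every vertex has at least two children form one quasi-isometry class, see Mosher–Sageev–Whyte [12]. Athreya–Troscheit [1] classified Galton–Watson trees for all finitely supported offspring laws and found that the class depends only on the support. They ask whether an exponential tail is enough to go beyond finite support. We know of no earlier classification for laws of infinite support.

### 1.1. The classification

Throughout, $\theta$ and $\theta'$ are supercritical offspring laws with finite mean. The trees $\mathcal T$ and $\mathcal T'$ are independent Galton–Watson trees with these laws, conditioned on survival, and $\mathcal T\simeq\mathcal T'$ means that they admit a root-preserving quasi-isometry. We write $\xi$ for a variable with law $\theta$, and $Z_n$ for the size of generation $n$ of the unconditioned process. Primes mark the corresponding objects for $\theta'$.

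**Regimes.** Following [1], a law is in the *full* regime (F) if $\theta_0=\theta_1=0$, in the *chain* regime (C) if $\theta_0=0<\theta_1$, and in the *bushy* regime (B) if $\theta_0>0$. When $\theta_0=0$, its *branching semigroup* $\Lambda_\theta$ is the additive monoid generated by $\{k-1:\theta_k>0\}$.

The new invariant records how easily a few generations of one process imitate a single large family of the other.

**Definition 1.1 (Domination).** Let $\theta,\theta'$ lie in the same regime. Put
$$I_C(k)=[k,Ck]\ \text{ in (F)},\qquad I_C(k)=\{k\}\ \text{ in (C)},\qquad I_C(k)=[k,\infty)\ \text{ in (B)}.$$
We write $\theta\preccurlyeq\theta'$ if there are integers $n,C\ge1$ such that
$$\mathbb P\big(Z_n'\in I_C(k)\big)\ge C^{-1}\theta_k^{\,C}\qquad\text{for all }k\ge2.\tag{1.1}$$

**Theorem 1.2 (Classification for exponential tails).** *Suppose that $\mathbb Ee^{a\xi}$ and $\mathbb Ee^{a\xi'}$ are finite for some $a>0$. If the two laws lie in the same regime and $\theta\preccurlyeq\theta'\preccurlyeq\theta$, then $\mathcal T\simeq\mathcal T'$ almost surely. In every other case the trees are almost surely not quasi-isometric.*

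For finitely supported laws, (1.1) always holds in (F) and (B), and in (C) it says that $\Lambda_\theta\subseteq\Lambda_{\theta'}$. Apart from the trivial cases of finite trees and the ray, Theorem 1.2 therefore contains the main theorem of [1].

**Heavy tails.** We say that $\theta$ has a *stretched exponential moment* if $\mathbb E\exp(\xi^a)<\infty$ for some $a>0$.

**Theorem 1.3 (Classification for heavy tails).** *Let $\theta_0=\theta_0'=0$. Consider the following condition: the laws both lie in (F), or both lie in (C) with $\Lambda_\theta=\Lambda_{\theta'}$, and for some $n$,*
$$\sum_{k:\,\theta_k>0}\frac{\theta_k}{\mathbb P(Z_n'\ge k)}<\infty\qquad\text{and}\qquad\sum_{k:\,\theta'_k>0}\frac{\theta'_k}{\mathbb P(Z_n\ge k)}<\infty.\tag{1.2}$$

1. *If the condition holds, then $\mathcal T\simeq\mathcal T'$ almost surely.*
2. *If it fails and at least one law has no stretched exponential moment, then the trees are almost surely not quasi-isometric.*

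### 1.2. Consequences

**Corollary 1.4 (Light tails).**

1. *Two independent realisations of a law with an exponential moment are almost surely quasi-isometric.*
2. *The supercritical Poisson laws lie in one class, and the supercritical geometric laws on $\mathbb N_0$ lie in a different one.*
3. *Each regime contains continuum many classes of laws with an exponential moment.*

Unlike (1.1), condition (1.2) can fail when $\theta=\theta'$.

**Corollary 1.5 (A rigidity transition).** *Let $\theta_0=0$ and $\mathbb P(\xi\ge k)\asymp k^{-\alpha(\log\log k)^\gamma}$, where either $\gamma=0$ and $\alpha>1$, or $\alpha,\gamma>0$. Two independent realisations are almost surely quasi-isometric if $\gamma\ge1$, and almost surely not quasi-isometric if $\gamma<1$.*

Thus the non-equivalence of independent copies, found in higher rank in [9], already occurs for single trees whose offspring law has all moments finite.

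### 1.3. Ideas of the proof

**Matching.** We build a quasi-isometry by pairing finite initial pieces of the two trees and repeating the procedure in the subtrees below them. Goldsborough–Zbinden [6] use a related construction on regular trees. From [1] we take the idea of controlling the recursion by a negative moment of the conditional matching probability and concluding by compactness. Basu–Sly [4] also propagate tail bounds for such probabilities.

The contraction mechanism differs from that of [1] and needs no binary encoding. In each tree we explore just one subtree, until both pieces have the same large number of exits. Every unexplored subtree then has many possible partners. The explored subtree can be chosen in two independent ways, so a single difficult subtree can always be left unexplored.

**Rigidity.** Suppose that the first series in (1.2) diverges for every $n$. Then a vertex with $N$ children has at least $N^c$ children carrying configurations that are each unlikely to appear near its image. For a heavy tail, such a vertex lies so close to the root that it has only $\exp(N^{o(1)})$ possible images, which is too few.

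### 1.4. Organisation

The rest of Part 1 fixes notation, states the matching theorem and lists the cases left open. Part 2 proves the matching theorem, and Part 3 proves the classification. No result of [1] is assumed.

## 2. Notation and preliminaries

### 2.1. Trees

Trees are rooted, locally finite and carry the graph metric. Vertices are words, and the children of $v$ are $v1,\dots,v\chi_v$. We write $T_v$ for the subtree at $v$, $u\wedge v$ for the last common ancestor, and $B(v,r)$ for a closed ball. The law of $\mathcal T$ is $\mu$, and $q$ is the extinction probability. Constants $c,C>0$ may change from line to line.

We use the following standard facts, see [2, 11].

- **(S1)** With probability tending to one, generation $t$ of $\mathcal T$ has at least $e^{ct}$ vertices with infinite subtrees. Given these vertices, their subtrees are independent with law $\mu$.
- **(S2)** The vertices with infinite subtrees form a leafless supercritical Galton–Watson tree. The finite subtrees attached to it are independent subcritical Galton–Watson trees with offspring law $\theta_kq^{k-1}$.
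- **(S3)** If $\tau$ and the i.i.d. variables $Y_i\ge0$ have exponential moments, then so does $Y_1+\dots+Y_\tau$. By Cauchy–Schwarz, $\tau$ need not be independent of the $Y_i$. If a subcritical offspring law has an exponential moment, then so does the total progeny.

### 2.2. Quasi-isometries and comparisons

A *$D$-quasi-isometry* is a map $\varphi$ with $D$-dense image and
$$d(x,y)/D-D\le d(\varphi x,\varphi y)\le Dd(x,y)+D.$$
We always require it to preserve the root, which affects only the constant. Its existence is a measurable event by Kőnig's lemma.

A *$D$-comparison* of two trees is a relation between their vertex sets which projects onto both, relates the roots, and has the following property. For related pairs $(x,x')$ and $(y,y')$,
$$d(x,y)\le1\Rightarrow d(x',y')\le D,\qquad d(x',y')\le1\Rightarrow d(x,y)\le D.$$
Summing along geodesics shows that a $D$-comparison contains the graph of a $D$-quasi-isometry. It also shows that comparisons compose, with the product of the constants.

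### 2.3. Patterns

A *pattern* $P$ is a finite tree with a nonempty distinguished set of non-root leaves, its *exits*. The other vertices are *interior*. We write $|P|$ for the number of vertices and $k(P)$ for the number of exits.

The pattern *occurs* in $T$ if each interior vertex has the same children in $P$ as in $T$, and $T_u$ is infinite for each exit $u$. In $\mathcal T$ this has probability
$$\mu(P)=(1-q)^{k(P)-1}\prod_{v\text{ interior}}\theta_{\chi_v}.$$
Given that $P$ occurs, the subtrees at its exits are independent with law $\mu$. There are at most $8^m$ patterns with $m$ vertices.

A family of patterns is *exclusive* if no two members occur in the same tree. Two patterns are *$D$-comparable along* a bijection $\pi$ of their exits if some $D$-comparison relates each exit $u$ to $\pi u$.

## 3. Matching random trees

**Definition 3.1 (Heads).** A *head rule* for $\theta$ is an exclusive family of patterns, each with positive probability and at least two exits, whose probabilities sum to one. The member $H$ that occurs in $\mathcal T$ is its *head*. We require $\mathbb Ek(H)<\infty$.

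**Definition 3.2 (Models).** A *$D_0$-model* of a head $H$ consists of a partition of its exits into $\nu(H)$ groups, an exclusive family of patterns $P'$, and for each $P'$ a bijection $\pi$ from the exits of $H$ to those of $P'$. We require $H$ and $P'$ to be $D_0$-comparable along $\pi\circ\sigma$ for every permutation $\sigma$ that preserves each group. The *mass* of the model is $b(H)=\sum\mu'(P')$. Models of heads of $\mathcal T'$ are defined symmetrically.

**Theorem 3.3 (Matching theorem).** *Fix head rules for $\theta$ and $\theta'$ and a constant $D_0$, and suppose that every head has a $D_0$-model. Suppose that for some $0<\delta\le1<\lambda$,*
$$\mathbb E\big[b(H)^{-\delta}\lambda^{\nu(H)}\big]<\infty\tag{3.1}$$
*on both sides. If $\delta<1$, suppose also that all groups are singletons. Then $\mathcal T\simeq\mathcal T'$ almost surely.*

Theorem 1.2 uses a small $\delta$, and Theorem 1.3 uses $\delta=1$.

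## 4. Further directions

The following cases are not fully classified here.

1. *Intermediate tails.* For laws with a stretched exponential moment but no exponential moment, we have only the sufficient condition of Theorem 1.3(1) and the necessary condition of Proposition 8.2.
2. *Heavy tails with leaves.* Extending Theorem 1.3 to (B) requires matching the many finite subtrees at a vertex of large degree.
3. *Infinite mean.* Both Lemma 6.1 and the counting in §8 use a finite mean.

# Part 2. Proof of the matching theorem

## 5. Relations and potentials

Fix $D\ge D_0$. A *move* is a pair of patterns with a bijection of their exits, of one of two kinds:

- both patterns have at most $D$ vertices, and the bijection is arbitrary;
- one pattern is a head, the other belongs to its model, and the bijection is one of those in Definition 3.2.

In both cases the patterns are $D$-comparable along the bijection. For the first kind, relate every pair of vertices.

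Let $\mathcal R$ be a measurable set of pairs of infinite trees. We say that $T$ *matches* $T'$ if $(T,T')\in\mathcal R$. Let $\mathcal R^+$ be the set of pairs $(T,T')$ for which there is a move whose patterns occur in $T$ and $T'$ and whose paired exits carry matching subtrees. Put $\mathcal R_{n+1}=\mathcal R_n^+$, where $\mathcal R_0$ is the set of all pairs.

**Lemma 5.1 (Gluing).** *The sets $\mathcal R_n$ decrease, and every pair in $\mathcal R_\infty=\bigcap_n\mathcal R_n$ admits a $3D$-comparison.*

*Proof.* The operation $\mathcal R\mapsto\mathcal R^+$ is monotone, so the sets decrease. By exclusivity, only finitely many moves occur in a given pair of trees. For a pair in $\mathcal R_\infty$, one move therefore works for all $n$, and its exit pairs lie in $\mathcal R_\infty$.

Choose moves recursively and take the union of their comparisons. The patterns cover both trees, and two equal or adjacent vertices lie in a common pattern. A vertex in two patterns is an exit of one and the root of the other, and both comparisons relate it to its paired vertex. Hence the union is a $3D$-comparison. ∎

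**The potential.** Let $r(T)$ be the probability that $T$ matches $\mathcal T'$, and let $r'(T')$ be the probability that $\mathcal T$ matches $T'$. Define
$$\Phi(\mathcal R)=\max\big\{\mathbb E\,r(\mathcal T)^{-\delta},\ \mathbb E\,r'(\mathcal T')^{-\delta}\big\}-1 .$$
For $0<r\le1$ we have
$$\delta(1-r)\le r^{-\delta}-1\le(1-r)r^{-\delta}.\tag{5.1}$$
In particular, if $\Phi(\mathcal R)\le\varepsilon$, an independent pair fails to match with probability at most $\varepsilon/\delta$.

Let $\rho(x_1,\dots,x_k)$ be the probability that the trees $x_i$ can be matched bijectively with $k$ independent trees of law $\mu'$. Clearly $\rho\ge\prod_i r(x_i)$. When $\delta=1$ there is a bound that does not deteriorate with $k$. The second half of its proof is a known computation for randomly permuted samples, compare [3, 7, 8].

**Lemma 5.2 (Perfect matchings).** *Let $\delta=1$ and $\Phi(\mathcal R)\le\varepsilon\le1/8$. If $X_1,\dots,X_k$ are independent with law $\mu$, then $\mathbb E\,\rho(X_1,\dots,X_k)^{-1}\le1+8\varepsilon$.*

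*Proof.* We first construct a coupling density supported on $\mathcal R$. Let $X\sim\mu$ and $Y\sim\mu'$ be independent. Starting from $u_0=u_0'=0$, put
$$u_{n+1}(x)=\mathbb E\big[\mathbf 1_{\mathcal R^c}(x,Y)\,(1+u_n(x)+u_n'(Y))\big],$$
and define $u'_{n+1}$ symmetrically. Both sequences increase, and $u_n,u_n'$ have the same mean $A_n$.

From $u_n\le u_{n+1}\le(1-r)(1+u_n)+A_n$ we get $u_n\le(1+A_n)/r$. Hence
$$A_{n+1}=\mathbb P(\mathcal R^c)+\mathbb E[(1-r)u_n]+\mathbb E[(1-r')u_n']\le\varepsilon+2\varepsilon(1+A_n),$$
and $A_n\le4\varepsilon$ by induction. Let $u,u',A$ be the limits and set
$$f(x,y)=\mathbf 1_{\mathcal R}(x,y)\,\frac{1+u(x)+u'(y)}{1+A}.$$
The limiting equations say that $f$ integrates to one in each variable. Consequently $\mathbb Ef^2=(1+2A)/(1+A)$, and $h=f-1$ satisfies $\mathbb Eh^2\le4\varepsilon$.

Now let $Y_1,\dots,Y_k$ be independent with law $\mu'$, and put $L=\frac1{k!}\sum_\pi\prod_if(X_i,Y_{\pi i})$. It has conditional mean one given the $X_i$, and it vanishes unless a bijective matching exists. Cauchy–Schwarz gives $\mathbb E\rho^{-1}\le\mathbb EL^2$.

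Expand $f=1+h$. For each pair of $j$-element sets $I,J$, the expansion contains $(k-j)!/k!$ times the sum of $\prod_{i\in I}h(X_i,Y_{\pi i})$ over the $j!$ bijections $\pi:I\to J$. Terms with different $(I,J)$ are orthogonal, because $h$ integrates to zero in each variable. Therefore
$$\mathbb EL^2\le\sum_{j=0}^k\binom kj^2\Big(\frac{(k-j)!\,j!}{k!}\Big)^2(4\varepsilon)^j\le\frac1{1-4\varepsilon}\le1+8\varepsilon.\qquad∎$$

## 6. Synchronisation

The next lemma is the classical coupling of renewal processes, see [10].

**Lemma 6.1 (Common renewals).** *Let $S,S'$ be independent random walks with positive integer steps of finite mean, and let $g,g'$ be the greatest common divisors of their step supports. Suppose that $S_0\in1+g\mathbb Z$ and $S_0'\in1+g'\mathbb Z$ lie in $[1,t]$. Then the least $M\ge t$ visited by both walks satisfies $\mathbb EM\le Ct$, where $C$ depends only on the step laws.*

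*Proof.* Call the points of $1+gg'\mathbb Z$ admissible. By the renewal theorem there are $c,n_0>0$ such that either walk visits a given admissible point at least $n_0$ ahead of it with probability at least $c$. If a walk is run to its first admissible point at least $y$ ahead, its mean displacement is $y+o(y)$. This follows from Wald's identity and the elementary renewal theorem, since correcting the residue takes a bounded expected number of steps.

Run $S$ to its first admissible point $x_0\ge t$, and $S'$ to its first admissible point $x_1\ge x_0+n_0$. In trial $j\ge1$, run the walk standing at $x_{j-1}$ to its first admissible point $x_{j+1}\ge x_j+n_0$. The trial succeeds if this walk visits $x_j$.

Put $y_j=x_j-x_{j-1}$. Given the past, trial $j$ succeeds with probability at least $c$, and $y_{j+1}$ has mean at most $y_j/2+C$. If $\tau$ is the first success, then $a_j=\mathbb E[y_j;\tau\ge j]$ satisfies $a_{j+1}\le a_j/2+C(1-c)^{j-1}$. Thus $\mathbb EM\le\mathbb Ex_0+\sum_ja_j\le Ct$. ∎

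**Exploring one subtree.** Condition on the heads $H,H'$, with $k,k'$ exits and exit subtrees $X_j,X_j'$. Fix $i\in\{1,2\}$ and $t\ge k+k'$.

Enlarge $H$ by repeatedly attaching, at the leftmost current exit inside $X_i$, the head of the subtree at that exit. The number of exits performs a random walk with positive steps of finite mean. Do the same inside $X_i'$, and stop both explorations at their first common number $M\ge t$ of exits. We call this *synchronisation $i$ with target $t$*.

The exits inside $X_i$ and $X_i'$ are *inner*, and the other exits are *outer*. The two sequences of attached heads take prescribed values exactly when the two resulting patterns occur. Hence, given the exploration, the $2M$ exit subtrees are independent with laws $\mu$ and $\mu'$.

The exploration depends on neither $\mathcal R$ nor $D$, and $\mathbb EM\le Ct$. We call it *small* if both patterns have at most $D$ vertices. This has probability tending to one as $D\to\infty$.

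## 7. The contraction estimate

Let $r_+$ be the matching probability for $\mathcal R^+$. For a quantity $Q\ge0$ depending on $\mathcal R$ and $D$, write
$$\langle Q\rangle_\varepsilon=\limsup_{D\to\infty}\ \sup_{\Phi(\mathcal R)\le\varepsilon}Q .$$
By Fatou's lemma, $\langle\mathbb EQ(H)\rangle_\varepsilon\le\mathbb E\langle Q(H)\rangle_\varepsilon$ whenever $Q(H)$ has an integrable bound independent of $\mathcal R$ and $D$. We assume $1+8\varepsilon\le\min\{2,\sqrt\lambda\}$, and the notation $o(\cdot)$ refers to $\varepsilon\to0$.

**Lemma 7.1 (Mean failure).** *For each head $H$, the quantity $\langle\mathbb E[1-r_+\mid H]\rangle_\varepsilon$ is $o(\varepsilon)$. It is also at most $C\nu(H)\varepsilon$, with $C$ independent of $H$.*

*Proof.* Condition on $H$ and $H'$, and let $Q$ be the conditional probability that $(\mathcal T,\mathcal T')\notin\mathcal R^+$. Synchronising with target $k+k'$ and pairing the exits in order gives
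$$\langle Q\rangle_\varepsilon\le\varepsilon\,\mathbb EM/\delta\le C(k+k')\varepsilon.\tag{7.1}$$
Averaging over $H'$ proves the second claim when the groups are singletons. When $\delta=1$, we apply Lemma 5.2 to the $M$ exits instead and obtain $\langle Q\rangle_\varepsilon\le8\varepsilon$.

For the first claim, (7.1) and dominated convergence reduce us to showing that $\langle Q\rangle_\varepsilon=o(\varepsilon)$ for fixed $H,H'$. Fix $N$, and perform both synchronisations with target $(N+1)(k+k')$. In each of them, assign to every outer exit $N$ inner exits of the opposite tree as *candidates*. The target is large enough for the candidate sets to be disjoint.

A given outer exit matches none of its candidates with probability at most $\kappa_N\varepsilon$, where
$$\kappa_N=\sup_{0<p<1}\frac{(1-p)^N}{p^{-\delta}-1}\longrightarrow0\qquad(N\to\infty).$$
Let $F_i$ be the event that, in synchronisation $i$, some inner exit fails to match some inner exit of the opposite tree. Then
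$$\mathbb P(F_i)\le\mathbb E\min\{1,M^2\varepsilon/\delta\}=o(\sqrt\varepsilon)$$
by dominated convergence, since the minimum is at most $M\sqrt{\varepsilon/\delta}$. The event $F_i$ depends only on $(X_i,X_i')$, so $F_1$ and $F_2$ are independent.

Suppose that synchronisation $i$ is small, that $F_i$ does not occur, and that each outer exit matches a candidate. Pair the outer exits with such candidates and the remaining inner exits arbitrarily. This shows that $(\mathcal T,\mathcal T')\in\mathcal R^+$. Hence
$$\langle Q\rangle_\varepsilon\le2(k+k')\kappa_N\varepsilon+o(\varepsilon),$$
and $N$ was arbitrary. ∎

**Lemma 7.2 (Contraction).** *For each head $H$, the quantity $\langle\mathbb E[r_+^{-\delta}-1\mid H]\rangle_\varepsilon$ is $o(\varepsilon)$. It is also at most $Cb(H)^{-\delta}\lambda^{\nu(H)}\varepsilon$, with $C$ independent of $H$.*

*Proof.* Condition on $H$ throughout, and let $\rho_H$ be the product of $\rho$ over the groups of exits. The moves given by the model show that
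$$r_+\ge b\rho_H\ge b\prod_jr(X_j).\tag{7.2}$$
By Lemma 5.2, or by independence when the groups are singletons,
$$\mathbb E\rho_H^{-\delta}\le(1+8\varepsilon)^{\nu}.\tag{7.3}$$
Now (5.1) and (7.2) give
$$r_+^{-\delta}-1\le(1-r_+)\,b^{-\delta}\rho_H^{-\delta}\le b^{-\delta}\big[(1-r_+)+(\rho_H^{-\delta}-1)\big].\tag{7.4}$$
The second claim follows from (7.3), (7.4) and Lemma 7.1.

For the first claim, fix $N$ and call $X_j$ *hard* if $r(X_j)<1/(4N)$. If no $X_j$ is hard, the middle term of (7.4) is at most $b^{-\delta}(4N)^{k}(1-r_+)$. This case contributes $o(\varepsilon)$ by Lemma 7.1. It remains to bound the contribution of the event that a given $X_j$ is hard. With $c_\delta=(1-4^{-\delta})^{-1}$, we have
$$\mathbb E[r(X_j)^{-\delta};\,X_j\text{ hard}]\le c_\delta\varepsilon.\tag{7.5}$$

Choose $i\in\{1,2\}\setminus\{j\}$ and perform synchronisation $i$ with target $N+k+k'$. Let $E$ be the event that it is small and that every exit of $\mathcal T$ other than $X_j$ matches every exit of $\mathcal T'$. Put $w=\mathbb P(E\mid\mathcal T)$, which is a function of $(X_l)_{l\ne j}$. We have
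$$\langle\mathbb P(w<1/2)\rangle_\varepsilon\le2\,\mathbb E\min\{1,M^2\varepsilon/\delta\}=o(1).$$
By (7.2), (7.5) and independence, the event that $X_j$ is hard and $w<1/2$ contributes at most
$$b^{-\delta}c_\delta\varepsilon\,\big[\langle\mathbb P(w<1/2)\rangle_\varepsilon+(1+\varepsilon)^k-1\big]=o(\varepsilon).$$

Finally, fix $\mathcal T$ with $w\ge1/2$ and $p=r(X_j)<1/(4N)$. Let $Y_1,\dots,Y_N$ be the first $N$ exit subtrees of $\mathcal T'$ in the synchronisation. Let $E_a\supseteq E$ be the event obtained by dropping the requirements that involve $Y_a$.

Consider the event that $E_a$ holds and that $Y_a$ is the only one of $Y_1,\dots,Y_N$ matched by $X_j$. These $N$ events are disjoint, and each implies $(\mathcal T,\mathcal T')\in\mathcal R^+$. Given the exploration and the other exits, $X_j$ matches $Y_a$ with probability $p$. Hence
$$r_+\ge Np\,(w-Np)\ge Np/4 .$$
By (7.5), this last case contributes at most $(4/N)^\delta c_\delta\varepsilon$.

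Summing over $j$, the total is at most $k(4/N)^\delta c_\delta\varepsilon+o(\varepsilon)$. Since $N$ was arbitrary, the first claim follows. ∎

*Proof of Theorem 3.3.* By (7.2) and (7.3), $\mathbb E[r_+^{-\delta}\mid H]\le b(H)^{-\delta}\lambda^{\nu(H)}$, which is integrable. Fatou's lemma, Lemma 7.2 and dominated convergence give $\langle\mathbb Er_+^{-\delta}-1\rangle_\varepsilon=o(\varepsilon)$. The same holds on the other side.

Thus for every sufficiently small $\varepsilon$ there is $D$ such that $\Phi(\mathcal R)\le\varepsilon$ implies $\Phi(\mathcal R^+)\le\varepsilon$. Since $\Phi(\mathcal R_0)=0$, every $\mathcal R_n$ has probability at least $1-\varepsilon/\delta$. Lemma 5.1 gives $\mathbb P(\mathcal T\simeq\mathcal T')\ge1-\varepsilon/\delta$, and we let $\varepsilon\to0$. ∎

# Part 3. Proof of the classification

From now on we write $G_n(k)=\mathbb P(Z_n'\ge k)$.

## 8. Coarse obstructions

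Let $\beta(v,r)$ be the number of infinite components of the complement of $B(v,r)$. It does not decrease when the ball is enlarged.

**Lemma 8.1.** *There are integers $\Delta=\Delta(D)$ and $R=R(D,r)\ge r$ such that every $D$-quasi-isometry $\varphi$ between infinite trees satisfies*
$$d\big(\varphi(x\wedge y),\varphi x\wedge\varphi y\big)\le\Delta,\qquad\beta(v,r)\le\beta(\varphi v,R),\qquad\beta(\varphi v,r)\le\beta(v,R).$$

*Proof.* The map $\varphi$ induces a bijection of ends. By stability of quasi-geodesics [5, Theorem III.H.1.7], it sends each finite or bi-infinite geodesic to within a Hausdorff distance, depending only on $D$, of the geodesic with the corresponding endpoints.

The vertex $x\wedge y$ is the common point of the three geodesics joining $x$, $y$ and the root. This gives the first inequality. The number $\beta(v,r)$ is the largest size of a set of ends such that the line between any two of them meets $B(v,r)$. This gives the other two. ∎

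### 8.1. Domination is necessary

The next proof makes the chain, bush and star obstructions of [1] quantitative. It uses only finite means.

**Proposition 8.2.** *If $\mathbb P(\mathcal T\simeq\mathcal T')>0$, then the laws lie in the same regime, and there are $n,C$ such that*
$$\mathbb P\big(Z_n'\in I_C(k)\big)\ge(2^{-k}\theta_k)^C\qquad(k\ge2).\tag{8.1}$$
*In particular, $\Lambda_\theta\subseteq\Lambda_{\theta'}$ in regime (C).*

*Proof.* By (S1), every pattern of positive probability almost surely occurs at infinitely many vertices. In (B), for each $r$, deep finite subtrees give infinitely many $v$ with $\beta(v,r)=1$. In (C) and (F), all but finitely many $v$ have $\beta(v,0)\ge2$. In (C), for each $r$, long chains give vertices with $\beta(v,r)\le2$, whereas $\beta(v,1)\ge3$ everywhere in (F). Quasi-isometries are finite-to-one, so Lemma 8.1 separates the three regimes.

Choose $D$ and $\eta>0$ such that a $D$-quasi-isometry $\varphi$ exists with probability at least $2\eta$. Put $R=R(D,0)$, $L=R(D,R)$ and $n=2R+1$. Let $d,d'$ be the least positive elements of the two supports.

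Fix $k\ge2$ with $\theta_k>0$. Let $P_k$ be the pattern whose exits form generation $2L+1$, in which $1^L$ has $k$ children and every other interior vertex has $d$ children. It has $O(k)$ vertices, so $\mu(P_k)\ge p:=(2^{-k}\theta_k)^{C}$.

Take $t=\lceil C_1\log(1/p)\rceil$. If $C_1$ is large, independently of $k$, then by (S1) the following hold together with probability at least $1-\eta$:

- $P_k$ occurs in $\mathcal T_x$ for some $x$ in generation $t$, and $\mathcal T\setminus\mathcal T_x$ is infinite;
- $\mathcal T'\setminus\mathcal T'_u$ is infinite for every $u$ of depth at least $t/D-D-R$.

Suppose also that $\varphi$ exists. Put $v=x1^L$ and $j=\beta(\varphi v,R)-1$. Lemma 8.1 gives
$$k+1=\beta(v,0)\le j+1\le\beta(v,L)\le k(P_k)+1.$$
Thus $k\le j\le Ck$, and $j=k$ in (C), where $d=1$. Let $u$ be the ancestor of $\varphi v$ at distance $R$. Its depth is at most $Ct$.

The tree $\mathcal T'_u$ has the following property $E_k$. In (B), its generation $n$ has at least $k$ vertices. In (C) and (F), some pattern of height at most $n$ occurs in it whose number of exits lies in $I_C(k)$; the interior of this pattern is $B(\varphi v,R)$. Counting the possible vertices $u$ gives $\eta\le e^{Ct}\mu'(E_k)$, and hence $\mu'(E_k)\ge p^C$. This proves (8.1) in (B).

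In (C) and (F), the patterns in question have $O(k)$ vertices. One of them therefore has probability at least $e^{-Ck}p^C$. Extend it down to generation $n$ using vertices with $d'$ children. This costs another factor $e^{-Ck}$. It multiplies the number of exits by a factor between $1$ and $(d')^n$, and $d'=1$ in (C). This proves (8.1).

The last assertion holds because $Z_n'-1\in\Lambda_{\theta'}$. ∎

### 8.2. Rigidity for heavy tails

**Proposition 8.3.** *Let $\theta_0=\theta_0'=0$, and suppose that $\theta$ has no stretched exponential moment. If $\mathbb P(\mathcal T\simeq\mathcal T')>0$, then $\sum_k\theta_k/G_n(k)<\infty$ for some $n$.*

*Proof.* By Proposition 8.2, $\theta'$ has unbounded support, so $G_n(k)>0$ for all $n,k\ge1$. Assume that the series diverges for every $n$, and fix an integer $D$. We show that almost surely there is no $D$-quasi-isometry.

Let $\Delta=\Delta(D)$ and $R=R(D,3\Delta)$. Choose an integer $L>R$ with $L/D-D>R+4\Delta+1$, and choose $d\ge2$ with $\theta_d>0$. Put
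$$n=DL+D+\Delta+R+1,\qquad K=(d+1)^{R+1}.$$

*Combs and shadows.* For $1\le i\le s$, consider the words
$$p_i=1^{iL},\qquad u_i=p_i\,2\,1^{L-1},\qquad z=1^{(s+1)L}.$$
A leafless tree is an *$s$-comb* if every vertex of each ball $B(p_i,R)$ has $d$ children. Its *teeth* are the numbers $k_i=\chi_{u_i}$. The tree $\mathcal T$ is an $s$-comb with probability at least $c_0^s$, for some $c_0\in(0,1]$. Given this event, the teeth are independent with law $\theta$.

A *shadow* of $(k_1,\dots,k_s)$ in a tree is a descending path from the root, of length at most $2ns$, containing distinct non-final vertices $m_1,\dots,m_s$ in this order, with the following properties. Each $m_i$ has at most $K$ children. One of these children lies off the path, and generation $n$ of its subtree has at least $k_i$ vertices.

Sum over the paths, the at most $2^{2ns}$ sets of positions, and the side children. This gives a constant $A$ such that
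$$\mathbb P\big(\mathcal T'\text{ has a shadow of }(k_1,\dots,k_s)\big)\le\prod_{i=1}^sAG_n(k_i).\tag{8.2}$$
For a large integer $N$, call a comb *rare* if this product is at most $1/(2N\log N)$.

*The probability of a rare comb.* Put $V(k)=-\log(AG_n(k))$. By divergence there is $k_0$ with
$$W=\sum_{k\le k_0}\theta_ke^{V(k)}\ge e/c_0.$$
Let $\omega$ be the mean of $V$ under the tilted law $\theta_ke^{V(k)}/W$ on $k\le k_0$. Jensen's inequality gives $\omega\ge\log W\ge1$.

Let $s$ be the least positive integer with $\omega s-s^{2/3}\ge\log(2N\log N)$. Under the tilted law, $|\sum_iV(k_i)-\omega s|\le s^{2/3}$ with probability at least $1/2$ when $N$ is large. Undoing the tilt, $\mathcal T$ is a rare $s$-comb with probability at least
$$\tfrac12(c_0W)^se^{-\omega s-s^{2/3}}\ge N^{1/\omega-1-o(1)}.\tag{8.3}$$

*A vertex with many rare combs.* Since $\theta$ has no stretched exponential moment, infinitely many $N$ satisfy $\theta_N\ge\exp(-N^{1/(5\omega)})$. Let $N\to\infty$ through these values, and put
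$$t=\lceil N^{2/(5\omega)}\rceil,\qquad J=\lceil N^{1/(2\omega)}\rceil .$$
By (S1), with probability tending to one there is $x$ in generation $t$ for which $v=x1^R$ has $N$ children. Take the first such $x$. Then $\mathcal T_x$ is a Galton–Watson tree conditioned only on $\chi_v=N$.

The first $2R+2$ generations of $\mathcal T_x$ have expected size $O(N)$. By Markov's inequality and (8.3), with probability tending to one, $\beta(v,R)\le N\log N$ and at least $J$ children of $v$ carry rare $s$-combs. Fix such a realisation of $\mathcal T$ and $J$ of these combs.

*Images of the combs.* Suppose that $\varphi:\mathcal T\to\mathcal T'$ is a $D$-quasi-isometry, and let $u$ be the ancestor of $\varphi v$ at distance $\Delta$. By Lemma 8.1, $\varphi(\mathcal T_v)\subseteq\mathcal T'_u$. Generation $2\Delta+1$ of $\mathcal T_u'$ has at most
$$\beta(\varphi v,3\Delta)\le\beta(v,R)\le N\log N$$
vertices.

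For one comb, use $p_i,u_i,z$ for the corresponding vertices of $\mathcal T$. Let $w$ be the vertex of that generation on the path from $u$ to $\varphi z$. Different combs give different vertices $w$. Indeed, their tips $z$ have last common ancestor $v$, so the last common ancestor of their images is within $2\Delta$ of $u$.

We claim that the path from $w$ to $\varphi z$ is a shadow of the teeth in $\mathcal T'_w$. Its length is at most $D((s+1)L+1)+D+\Delta\le2ns$. Put $m_i=\varphi u_i\wedge\varphi z$, which is within $\Delta$ of $\varphi p_i$. By the choice of $L$, the $m_i$ are distinct, lie below $w$, and differ from $\varphi z$.

They also appear in the correct order. Otherwise $\varphi u_i\wedge\varphi u_{i+1}=m_{i+1}$ for some $i$. Since $u_i\wedge u_{i+1}=p_i$, this would put $\varphi p_i$ within $2\Delta$ of $\varphi p_{i+1}$.

Next, $\chi_{m_i}\le\beta(\varphi p_i,\Delta)\le\beta(p_i,R)\le K$. Let $y_i$ be the child of $m_i$ in the direction of $\varphi u_i$. Since $R<d(m_i,\varphi u_i)\le DL+D+\Delta$, the ball $B(\varphi u_i,R)$ lies in $\mathcal T'_{y_i}$, above generation $n$ of that tree. Moreover
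$$\beta(\varphi u_i,R)\ge\beta(u_i,0)=k_i+1,$$
so this generation has at least $k_i$ vertices. The claim follows.

*Counting.* The vertex $u$ has depth $O(t)$, and the expected number of vertices of $\mathcal T'$ up to this depth is $e^{O(t)}$. For a given $u$, there are at most $(N\log N)^J$ choices of distinct vertices $w$, and their subtrees are independent. By (8.2), the conditional probability that $\varphi$ exists is at most
$$e^{O(t)}(N\log N)^J(2N\log N)^{-J}=e^{O(t)}2^{-J}\longrightarrow0 .\qquad∎$$

## 9. Models for exponential tails

**Kits.** A *$k$-kit* is a family of patterns with $k$ exits in which any two members have different offspring numbers at some common interior vertex. Its *weight* is the sum, over its members, of $\prod_{v\text{ interior}}\theta'_{\chi_v}$.

Suppose that each vertex $v$ of a pattern $P$ with $\chi_v\ge1$ is given a $\chi_v$-kit of height at most $n$. Replace each such vertex by a member of its kit, attaching its children at the exits in order. The resulting patterns form an exclusive family. Collapsing the interior of each inserted pattern shows that they are $(4n+1)$-comparable with $P$.

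Their total $\mu'$-probability is $(1-q')^{k(P)-1}$ times the product of the weights, where each interior leaf of $P$ has weight $\theta_0'$.

**Proposition 9.1.** *Let $\theta,\theta'$ have exponential moments, lie in the same regime, and satisfy $\theta\preccurlyeq\theta'$. Then there are $D_0$, a head rule for $\theta$, and $D_0$-models with singleton groups, such that (3.1) holds whenever $\delta$ and $\lambda-1$ are small.*

*Proof.* It is enough to arrange that $|H|$ has an exponential moment and that
$$b(H)\ge\big(2^{-|H|}\mu(H)\big)^C.\tag{9.1}$$
Indeed, put $\kappa=C\delta<1$. There are at most $8^m$ patterns of size $m$, so Hölder's inequality bounds the expectation in (3.1) by
$$\sum_H(2^\kappa\lambda)^{|H|}\mu(H)^{1-\kappa}\le\sum_m(16^\kappa\lambda)^m\,\mathbb P(|H|=m)^{1-\kappa}.$$
This is finite when $\kappa$ and $\lambda-1$ are small.

**The chain and bushy regimes.** The interior of the head consists of the path from the root to the first vertex with at least two infinite child subtrees, together with all finite subtrees attached to this path. By (S2) and (S3), $|H|$ has an exponential moment.

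For (9.1), it suffices to find $k$-kits of bounded height and weight at least $(\theta_k/2)^C$, for all $k\ge1$ in the support of $\theta$. In (C), take a single edge when $k=1$. When $k\ge2$, take all trees of height $n$ whose last generation has $k$ vertices, and use (1.1).

In (B), take all trees of height $n$ whose last generation has $j\ge k$ vertices. The first $k$ of these are exits and the others are interior leaves. The weight is
$$\sum_{j\ge k}\mathbb P(Z_n'=j)\,(\theta_0')^{j-k}.$$
By (1.1), $G_n(k)\ge(\theta_k/2)^{C}$. Since $Z_n'$ has an exponential moment, at least half of $G_n(k)$ comes from $j\le C'\log(2/\theta_k)$. The weight is therefore at least $(\theta_k/2)^{C''}$.

**Heads in the full regime.** Here $\theta'$ may be unable to produce exactly $k$ exits, so we first redistribute exits. Fix $g\ge1$ with $\theta'_{g+1}>0$, a multiple $h\ge0$ of $g$, an integer $s\ge h+g$, and $K\ge3$.

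The *run* from a vertex $x$ is the path $x,x1,\dots,x1^{\tau-1}$, where $\tau\ge s$ is the least integer such that $g$ divides $\sum_{i<\tau}(\chi_{x1^i}-1)$. The variable $\tau$ has an exponential moment, as it is a return time of a random walk on $\mathbb Z/g\mathbb Z$. Cut the run into consecutive *segments* of $s$ vertices, except that the last has between $s$ and $2s-1$ vertices. Call $v$ *large* if $\chi_v>K$.

The interior of $H$ is the smallest set that contains the run from the root and, with each large vertex $v$, the runs from $v3,\dots,v\chi_v$. For every interior vertex $v$, the child $v2$ is then an exit. We call these exits *spare*.

Let $Y$ be the sum of the offspring numbers along a run. The runs form a Galton–Watson process whose offspring number is at most $Y\mathbf 1_{\{Y>K\}}$. This process is subcritical for large $K$, and then $|H|$ has an exponential moment by (S3).

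**Redistribution.** Contract each segment $\sigma$ to one vertex. Its *excess* is its number of children minus one. The excesses along each run sum to a multiple of $g$. Make two changes.

1. Going down each run, every segment but the last passes fewer than $g$ of its own spare exits to the next segment, so that its excess becomes a multiple of $g$. The excess of the last segment is then also a multiple of $g$.
2. In every run except that of the root, the first segment passes $h$ of its own spare exits to its parent.

Each segment has at least $s\ge h+g$ spare exits, so both changes are possible. Each exit moves at most once, to a neighbouring vertex. The new pattern $\widehat H$ is therefore comparable with $H$, with a constant depending only on $s$.

Write $Y_\sigma=\sum_{v\in\sigma}\chi_v$. The final excess $e_\sigma$ is a positive multiple of $g$, and
$$h\sum_{v\in\sigma\text{ large}}(\chi_v-2)\le e_\sigma\le g+(h+1)Y_\sigma .\tag{9.2}$$

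**Kits in the full regime.** Let $n,C_0$ be the constants in (1.1). Take $h=2gC_0$ and $s=h+g$, and then take $K$ large. For each $k$ in the support of $\theta$ there is $j(k)\in[k,C_0k]$ with $\mathbb P(Z_n'=j(k))\ge(2^{-k}\theta_k)^C$.

To build a kit for $\sigma$, start from a single vertex, regarded as an exit. For each large $v\in\sigma$, repeat the following $g$ times: at the leftmost exit, attach any tree of height $n$ whose last generation has $j(\chi_v)$ vertices. The height is now at most $2sgn$. The number of exits is $1+e$, where
$$e=g\sum_{v\in\sigma\text{ large}}(j(\chi_v)-1).$$
Large vertices have $\chi_v\ge4$, so (9.2) gives $e\le e_\sigma\le C(1+e)$.

Next attach $(e_\sigma-e)/g$ vertices with $g+1$ children each. Do this in rounds, using all current exits in every round except possibly the last. A complete round at least doubles the number of exits, so boundedly many rounds suffice.

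We obtain an $(e_\sigma+1)$-kit of bounded height and weight at least $\prod_{v\in\sigma}(2^{-\chi_v}\theta_{\chi_v})^C$. Substituting these kits into $\widehat H$ gives (9.1). ∎

## 10. Models for heavy tails

In this section we assume the condition of Theorem 1.3. The trees are leafless, so $G_n(k)$ is nondecreasing in $n$, and (1.2) holds for all large $n$.

Reveal the offspring numbers of $\mathcal T'$ one at a time in breadth-first order. The number of exits is a random walk $S$ with steps $\xi'-1\ge0$. It starts at $1$ and passes through $Z_1',Z_2',\dots$.

For $k\ge2$, let $\pi_n(k)$ be the probability that $S$ reaches the value $k$ after revealing only vertices of depth less than $n$. The patterns seen at the first such time form a $k$-kit of height at most $n$ and weight $\pi_n(k)$.

**Lemma 10.1 (Exact counts).** *For every large $n$ there are $n_1$ and $c>0$ such that $\pi_{n_1}(k)\ge cG_n(k)$ for all $k\ge2$ with $k-1\in\Lambda_{\theta'}$.*

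*Proof.* The tails of the series in (1.2) tend to zero. Hence, as $j\to\infty$,
$$\mathbb P(\xi\ge j)\le o(1)\,G_n(j),\qquad\mathbb P(\xi'\ge j)\le o(1)\,\mathbb P(Z_n\ge j).$$
After increasing $n$, we have $\mathbb P(\xi\ge j)\le G_n(j)$ for every $j$. For the finitely many remaining $j\ge2$, this holds in (F) because $Z_n'\ge2^n$. It holds in (C) because $\mathbb P(\xi\ge j)<1$ and $G_n(j)\to1$.

So $Z'_n$ stochastically dominates $\xi$, and $Z'_{n^2}$ dominates $Z_n$. For all large $n$ it follows that
$$\mathbb P(\xi'\ge j)\le o(1)\,G_n(j).\tag{10.1}$$

Let $k$ be large and put $j=\lfloor k/3\rfloor$. By (10.1), with probability at least
$$G_n(j)-C\,\mathbb P(\xi'\ge j)\ge G_n(k)/2,$$
the walk enters $[j,2j]$ while revealing a vertex of depth less than $n$. From there it visits $k$ within $Ck$ steps with probability at least $c$, by the renewal theorem and the law of large numbers. All later generations have at least $j$ vertices, so these steps cover boundedly many generations.

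This proves the bound for large $k$. Each of the finitely many remaining $k$ has $\pi_{n_1}(k)>0$ for large $n_1$, because $k-1\in\Lambda_{\theta'}$. ∎

**Proposition 10.2.** *There are $D_0$, a head rule for $\theta$, and $D_0$-models for which (3.1) holds with $\delta=1$ and $\lambda=2$.*

*Proof.* **The chain regime.** The head consists of $\ell\ge0$ unary vertices followed by a vertex with $k\ge2$ children. It has probability $\theta_1^\ell\theta_k$, and its exits form one group.

Choose $s$ with $\theta_1^s<\theta_1'$. The model consists of $\lceil\ell/s\rceil$ unary vertices followed by a member of the breadth-first $k$-kit of height at most $n_1$. The comparison constant depends only on $s$ and $n_1$. Since $k-1\in\Lambda_{\theta'}$, Lemma 10.1 gives
$$\mathbb E\,b(H)^{-1}\le\sum_{\ell\ge0}\theta_1^\ell(\theta_1')^{-\lceil\ell/s\rceil}\sum_{k:\,\theta_k>0}\frac{\theta_k}{cG_n(k)}<\infty .$$

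**The full regime.** Use the head and the redistribution of §9 with $K=\infty$ and $h=0$. The interior is a single run, so $\mathbb Ek(H)<\infty$ by Wald's identity. Group the exits by their parent in $\widehat H$, so that $\nu(H)$ is the number of segments. Substitute the breadth-first kits of height at most $n$ into $\widehat H$. By (9.2),
$$\frac{2^{\nu(H)}}{b(H)}\le\prod_\sigma Q_n(Y_\sigma),\qquad Q_n(y)=\max\Big\{\frac2{\pi_n(e+1)}:\ e\in\{g,2g,\dots\},\ e\le y+g\Big\}.$$
It remains to choose $s$ and $n$.

As $n\to\infty$, $\pi_n(e+1)$ increases to the probability that $S$ visits $e+1$. By the renewal theorem and $\theta'_{g+1}>0$, this probability is at least some $c_0>0$ for all positive multiples $e$ of $g$. Choose $s\ge g$ so that the walk on $\mathbb Z/g\mathbb Z$ defining the run, started from any reachable residue, avoids zero for $s$ steps with probability at most $c_0/8$.

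Let $Y$ be a sum of $2s$ independent copies of $\xi$, and choose $i$ with $2^i\ge2s+g+1$. In (F) we have $G_{n+i}(2^ik)\ge G_n(k)$. Comparing $Y$ with its largest summand gives
$$\mathbb E\,G_{n+i}(Y+g+1)^{-1}\le2s\,\mathbb E\,G_n(\xi)^{-1}<\infty .$$
By Lemma 10.1, $\mathbb EQ_n(Y)<\infty$ for large $n$. By dominated convergence, we may fix $n$ with $\mathbb E(Q_n(Y)-2/c_0)_+\le1/4$.

The walk avoids zero throughout every segment other than the first and the last. Given the past, the expectation of $Q_n(Y_\sigma)$ on this event is at most $(2/c_0)(c_0/8)+1/4=1/2$. The factors of the first and last segments are each bounded by $Q_n$ of the next $2s$ offspring numbers summed. Summing over the number $\nu$ of segments,
$$\mathbb E\,\frac{2^{\nu(H)}}{b(H)}\le\big(\mathbb EQ_n(Y)\big)^2\sum_{\nu\ge1}2^{2-\nu}<\infty.\qquad∎$$

## 11. Completion of the classification

*Proof of Theorem 1.2.* Suppose that the regimes agree and $\theta\preccurlyeq\theta'\preccurlyeq\theta$. Apply Proposition 9.1 in both directions and then Theorem 3.3.

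Conversely, suppose that $\mathbb P(\mathcal T\simeq\mathcal T')>0$. By Proposition 8.2, the regimes agree and (8.1) holds. Since $\theta_k\le Ce^{-ak}$, we have $2^{-k}\ge\theta_k^{C'}/C'$ for some $C'$, so (8.1) implies (1.1). The reverse domination follows by symmetry. ∎

*Proof of Theorem 1.3.* For (1), apply Proposition 10.2 in both directions and then Theorem 3.3.

For (2), suppose that $\theta$ has no stretched exponential moment and that $\mathbb P(\mathcal T\simeq\mathcal T')>0$. Proposition 8.2, applied in both directions, gives the conditions on regimes and semigroups. Proposition 8.3 gives convergence of the first series in (1.2) for some $n$.

The event $Z_n'\ge k$ requires a vertex of depth less than $n$ with at least $k^{1/n}$ children. Hence
$$\mathbb P(\xi\ge k)\le CG_n(k)\le C'\,\mathbb P(\xi'\ge k^{1/n}),$$
and $\theta'$ has no stretched exponential moment either. Proposition 8.3 with the laws exchanged gives convergence of the second series. Both series are nonincreasing in $n$, so one value of $n$ works for both. ∎

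*Proof of Corollary 1.4.* Condition (1.1) holds with $n=1$ when $\theta=\theta'$, which proves (1).

It also holds with $n=1$ for two Poisson laws, where $\log(1/\theta_k)\sim k\log k$, and for two geometric laws, where $\log(1/\theta_k)\asymp k$. If $\theta'$ is Poisson, the generating function of $Z_n'$ is entire. Then $G_n(k)$ decays faster than every exponential, and (1.1) fails for geometric $\theta$. This proves (2).

For (3), fix a finitely supported law in the given regime and put $k_j=2^{j!}$. For an infinite set $A\subseteq\mathbb N$, add mass $e^{-k_j}$ at $k_j$ for each $j\in A$, and normalise. Let $\theta,\theta'$ correspond to $A,A'$.

For fixed $n$ and large $j\in A\setminus A'$, the event $Z_n'\ge k_j$ requires a vertex with at least $k_{j+1}$ children, since $k_{j-1}^n<k_j$. Its probability is $O(e^{-k_{j+1}})$. Thus (1.1) fails whenever $A\setminus A'$ is infinite. There are continuum many infinite sets with pairwise finite intersections, which proves (3). ∎

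*Proof of Corollary 1.5.* The law has finite mean and no stretched exponential moment, so we need only decide (1.2) with $\theta'=\theta$. Put $F(k)=k^{-\alpha(\log\log k)^\gamma}$ and $m=\mathbb E\xi$. For fixed $A>1$,
$$\frac{F(k)}{F(k/A)}=\exp\big(-(\alpha\log A+o(1))(\log\log k)^\gamma\big).\tag{11.1}$$

Let $\gamma\ge1$. If $m^n>A$, the law of large numbers gives $G_{n+1}(k)\ge cF(k/A)$ for large $k$. If $A$ is large, (11.1) shows that the range $2^j\le k<2^{j+1}$ contributes $O(j^{-2})$ to the series. Hence the series converges.

Let $\gamma<1$. We show by induction on $n$ that $G_n(k)\le CF(k/C)$ for large $k$, with $C$ depending on $n$. The variable $Z_{n+1}$ is a sum of $\xi$ independent copies of $Z_n$. The event $\xi>k/(2m^n)$ satisfies the required bound. Outside it, the sum has conditional mean at most $k/2$.

Fix $\eta\in(0,1)$ and an integer $l$. If the sum reaches $k$, then one of the following occurs:

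- some summand exceeds $k/(4l)$, which has probability at most $mG_n(k/(4l))$;
- at least $l$ summands exceed $k^{1-\eta}$, which has probability at most $(kG_n(k^{1-\eta}))^l$;
- the summands not exceeding $k^{1-\eta}$ total at least $3k/4$, which has probability at most $\exp(-ck^\eta)$ by Chernoff's bound.

The last two bounds are $O(F(k))$ when $\eta$ is small and $l$ is large. This completes the induction.

Choose $A$ so large that $\mathbb P(A^j\le\xi<A^{j+1})\ge cF(A^j)$ for all large $j$. By (11.1), this range contributes at least $c\exp(-C(\log j)^\gamma)\ge c'/j$ to the series. The series therefore diverges for every $n$, and Theorem 1.3(2) applies. ∎
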